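\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb C}P}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Tor}{\operatorname{Tor}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\title[The dichotomy for $p$-completed classifying spaces]
{A short proof of the dichotomy for $p$-completed classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Castellana, Crespo, and Scherer deduced from a theorem of Dwyer and
Wilkerson that many $p$-completed classifying spaces are either
aspherical or have $p$-torsion in infinitely many homotopy groups. We
give a direct proof, in which the Evens norm takes the place of the
Sullivan conjecture and no universal cover has to be identified.
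\end{abstract}

\maketitle

\section*{Introduction}

The homotopy groups of a simply connected finite complex with
non-trivial mod~$2$ cohomology cannot vanish from some degree on. This
was shown by Serre \cite{Se} in 1953. Some thirty years later McGibbon
and Neisendorfer \cite{MN} confirmed his conjecture that infinitely many
of them contain $2$-torsion, along with its analogue at odd primes, as
an application of Miller's proof \cite{Mi} of the Sullivan conjecture.
Lannes and Schwartz \cite{LS} extended the result to spaces whose
cohomology is locally finite over the Steenrod algebra. Dwyer and
Wilkerson \cite{DW} extended it to $2$-connected spaces for which only
the module of indecomposables is locally finite.

Castellana, Crespo, and Scherer \cite[Theorem~2.3]{CCS} turned the last
theorem into a trichotomy for $p$-complete spaces with any fundamental
group. We prove it in the following form, where $Y^\wedge_p$ is the
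Bousfield--Kan completion. Their setting is the case $Y=X$.

\medskip\noindent
\textbf{Theorem~\ref{trichotomy}.}
{\it Let $Y$ be a connected space such that $H^*(Y;\F_p)$ is of finite
type and $QH^*(Y;\F_p)$ is locally finite. Then $X=Y^\wedge_p$ falls
into one of three cases:
\begin{itemize}
\item[(1)] $X$ is aspherical;
\item[(2)] $X\langle 1\rangle$ is a product of copies of
$K(\Z^\wedge_p,2)$;
\item[(3)] $\pi_nX$ has $p$-torsion for infinitely many even and
infinitely many odd $n$, and infinitely many $k$-invariants of
$\Omega X$ are non-zero.
\end{itemize}}

\medskip

One clause calls for a warning. In \cite{CCS} the product in (2) is
stated to be finite. The proof there uses, without verifying it, that
the cohomology of the universal cover $X\langle1\rangle$ is of finite
type. Proposition~\ref{rank} gives finiteness under that assumption, and
also whenever $\pi_1X$ is finite or $p$-adic analytic. We have no proof
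of this clause in the remaining cases. It plays no part in the main
result, to which we now turn.

For the classifying space of a finite group, Levi \cite{Le} found that
the $p$-completion is either aspherical or has infinitely many non-zero
homotopy groups. Bastardas and Descheemaeker \cite{BD,Ba} did the same
for virtually nilpotent groups. The next statement,
\cite[Theorem~4.1]{CCS}, contains both results. The finiteness condition
in (4) is spelled out in Example~\ref{groups}.

\medskip\noindent
\textbf{Theorem~\ref{dichotomy}.}
{\it Let $Y$ be the classifying space of
\begin{itemize}
\item[(1)] a finite group,
\item[(2)] a $p$-local finite group,
\item[(3)] a finitely generated virtually nilpotent group, or
\item[(4)] a group of finite virtual mod $p$ cohomology.
\end{itemize}
Unless $Y^\wedge_p$ is aspherical, infinitely many of its homotopy
groups have $p$-torsion and infinitely many $k$-invariants of
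$\Omega(Y^\wedge_p)$ are non-zero.}

\medskip

In \cite{CCS} the groups in (4) must also be quasi $p$-perfect, to make
$Y$ an $\F_p$-good space. We need no goodness, so this condition is
dropped.

Both theorems come from one argument. In the absence of torsion in
higher degrees, an element of $\pi_nX$ extends to a map
$\CP^\infty\to\Omega^{n-2}X$. If the element is not divisible by $p$,
the Evens norm shows that this map is non-zero in reduced cohomology.
For $n\geq3$ that is impossible, because the Eilenberg--Moore spectral
sequence makes the classes of the target nilpotent. For $n=2$ and a
classifying space it is impossible because of the transfer.

Thus we use neither the theorems of Serre, Miller, and
Dwyer--Wilkerson, nor Lannes' results on mapping spaces, nor the
case-by-case description of universal covers in \cite[Section~3]{CCS}.
The functor $T$ enters only through its algebraic properties, in one
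case of Lemma~\ref{tor}, and Theorem~\ref{dichotomy} does not need that
case. For $p$-local finite groups we take the basic cohomological facts
from \cite{BLO}, as is done in \cite{CCS}.

The ingredients are not new. Mapping into an iterated loop space with
torsion-free homotopy is the strategy of \cite{MN}. The passage of local
finiteness to loop spaces, and the algebra in Lemma~\ref{tor}, go back
to \cite{LS,DW}. Dehon and Gaudens \cite{DG} use the Eilenberg--Moore
spectral sequence on inverse systems to avoid finiteness hypotheses.
Producing non-nilpotent classes by norms is Evens' device in group
cohomology \cite{Ev}. Our contribution is to combine these so that
spaces of maps out of $B\Z/p$ are never needed.

\section{Locally finite loop spaces}

Spaces and maps are pointed, and cohomology has coefficients in $\F_p$
unless others are shown. An unstable module is \emph{locally finite} if
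each element generates a finite submodule. This property is inherited by
subquotients, extensions, tensor products, and direct limits
\cite[Chapter~6]{Sc}. In a locally finite unstable algebra every class
$u$ of positive even degree is nilpotent, since all the powers $u^{p^r}$
lie in the submodule generated by $u$.

Call a connected space \emph{$p$-finite} if its homotopy groups are
finite $p$-groups and almost all of them vanish. A \emph{tower}
$Z_\bullet$ will be an inverse sequence of $p$-finite spaces, and we put
$H^*(Z_\bullet)=\varinjlim H^*(Z_s)$. Its homotopy limit $Z$ has the
pro-$p$ groups $\pi_nZ=\varprojlim\pi_nZ_s$ as homotopy groups, because
$\varprojlim^1$ vanishes on finite groups. Write $\Omega_0$ for the base
point component of the loop space. Then $\Omega_0Z_\bullet$ is again a
tower, with homotopy limit $\Omega_0Z$.

Let $Y$ be connected, with $H^*(Y)$ of finite type. Let $X_s$ be the
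$s$-th Postnikov section of the $s$-th stage of its Bousfield--Kan
tower. Then $X_\bullet$ is a tower with homotopy limit $X=Y^\wedge_p$,
and the maps $Y\to X_s$ induce an isomorphism
\begin{equation}\label{BK}
H^*(X_\bullet)\cong H^*(Y);
\end{equation}
see \cite[III.6]{BK} or \cite[Section~2.4]{DG}. This is all we need to
know about completion.

\begin{Lem}\label{tor}
Let $H$ be a connected unstable algebra with $QH$ locally finite. Then
$\Tor_k^H(\F_p,\F_p)$ is locally finite for every $k$.
\end{Lem}

\begin{proof}
Let $I$ be the augmentation ideal. The modules in question form the
homology of the bar complex, whose terms are the unstable modules
$I^{\otimes k}$. This settles the case where $H$ itself is locally
finite. If $H$ is finitely generated as an algebra, then it is
noetherian and each $\Tor_k$ is finite. These two cases suffice for
Theorem~\ref{dichotomy}.

In general we use the following properties of Lannes' functor $T$
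\cite{La}, \cite[Chapter~3 and Theorem~6.2.1]{Sc}. It is exact, commutes
with tensor products, and preserves unstable algebras. There are natural
maps $\eta\colon M\to TM$ and $\varepsilon\colon TM\to M$, compatible
with tensor products, with $\varepsilon\eta=1$. They are isomorphisms if
and only if $M$ is locally finite.

The augmentation ideal of $TH$ is $J=TI$. Applying $T$ to the exact
sequence $I\otimes I\to I\to QH\to0$ shows that $\eta$ induces an
isomorphism $QH\cong J/J^2$. Each element $a$ of the degree zero part
$J^0$ satisfies $a^p=a$, so it is a multiple of the idempotent
$a^{p-1}\in J^0$. Hence $J^0\subset J^2$, and the connected algebra
$R=TH/(J^0)$ is the localization of $TH$ at the elements $1-e$, for
$e\in J^0$ idempotent.

The map $\eta\colon H\to R$ is onto on indecomposables, so it is onto.
Its left inverse $\varepsilon\colon R\to H$ is therefore an isomorphism.
The elements $1-e$ act as the identity on $\F_p$, so inverting them does
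not change $\Tor(\F_p,\F_p)$. Thus $\varepsilon$ is an isomorphism
\[
T\Tor_k^H(\F_p,\F_p)\cong\Tor_k^{TH}(\F_p,\F_p)
\cong\Tor_k^{R}(\F_p,\F_p)\cong\Tor_k^H(\F_p,\F_p).\qedhere
\]
\end{proof}

\begin{Prop}\label{loops}
Let $Z_\bullet$ be a tower with $QH^*(Z_\bullet)$ locally finite. Then
$H^*(\Omega_0^mZ_\bullet)$ is locally finite for every $m\geq1$.
\end{Prop}

\begin{proof}
For a $p$-finite space $K$, the Eilenberg--Moore spectral sequence
writes $H^*(\Omega K)$ as the union of a natural sequence of unstable
submodules $0=F_{-1}\subset F_0\subset F_1\subset\cdots$, where
$\Sigma^k(F_k/F_{k-1})$ is naturally a subquotient of
$\Tor_k^{H^*(K)}(\F_p,\F_p)$. The compatibility with Steenrod operations
is due to Rector \cite{Re}. Convergence holds by Dwyer's theorem
\cite{Dw}, since the finite $p$-group $\pi_1K$ acts nilpotently on each
$H_i(\Omega K;\F_p)$.

Direct limits are exact and commute with the bar complex, so
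$\varinjlim H^*(\Omega Z_s)$ has such a filtration with
$H^*(Z_\bullet)$ in place of $H^*(K)$. It is locally finite by
Lemma~\ref{tor}, and so is its quotient $H^*(\Omega_0Z_\bullet)$. Now
iterate.
\end{proof}

The spaces of Theorem~\ref{dichotomy} have finitely generated
cohomology, so their modules of indecomposables are finite. We recall
why.

\begin{Ex}\label{groups}
Let $G$ be a group satisfying the following condition.
\begin{itemize}
\item[(V)] $H^*(G)$ is of finite type, and $G$ has a normal subgroup $N$
of finite index with $H^i(N)=0$ for all large $i$.
\end{itemize}
Then $H^*(G)$ is a finitely generated algebra, by the argument of Venkov
and Quillen \cite{Qu}. Embed $G/N$ in a unitary group $U$ and let $F$ be
the homotopy fiber of $BG\to BU$. It fibers over the compact manifold
$U/(G/N)$ with fiber $BN$, so $H^*(F)$ vanishes in high degrees. It is
also a principal $U$-bundle over $BG$, so $H^*(F)$ is of finite type,
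and hence finite. The Serre spectral sequence of $F\to BG\to BU$ now
shows that $H^*(G)$ is a finitely generated module over the polynomial
ring $H^*(BU)$.

We say that $G$ has \emph{finite virtual mod $p$ cohomology} if $H^*(N)$
is finite for some normal subgroup $N$ of finite index. This implies
(V), by the Hochschild--Serre spectral sequence. Finite groups are
examples, with $N=1$. So are finitely generated virtually nilpotent
groups: take $N$ torsion-free and nilpotent, so that $BN$ is a compact
nilmanifold.

Condition (V) also holds if $G$ has finite virtual mod $p$ cohomological
dimension and $H^*(G)$ is of finite type, which are the properties
required in \cite[Proposition~1.2 and Theorem~2.3]{CCS}. We shall prove
Theorem~\ref{dichotomy} for all groups satisfying (V).
\end{Ex}

\begin{Ex}\label{plocal}
Let $Y=|\mathcal L|^\wedge_p$ be the classifying space of a $p$-local
finite group $(S,\mathcal F,\mathcal L)$. Broto, Levi, and Oliver show
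that $Y$ is $p$-complete, that $H^*(Y)$ is a finitely generated algebra,
and that $\Sigma^\infty Y$ is a retract of $\Sigma^\infty BS$
\cite[Proposition~1.12, Theorem~5.8, and p.~815]{BLO}. For the last
point see also \cite{Ra}.
\end{Ex}

\section{The trichotomy}

We need two lemmas about $\CP^\infty$. The first constructs maps out of
its suspensions, and the second detects maps in cohomology. We write
$H^*(\CP^\infty)=\F_p[t]$ and regard $S^n$ as the bottom cell of
$\Sigma^{n-2}\CP^\infty$.

\begin{Lem}\label{extend}
Let $n\geq3$, and let $X$ be a space whose groups
$\pi_{n+1}X,\pi_{n+3}X,\pi_{n+5}X,\dots$ are torsion-free. Then every map
$S^n\to X$ extends over $\Sigma^{n-2}\CP^\infty$.
\end{Lem}

\begin{proof}
For $k\geq2$ let $\alpha_k\colon S^{2k-1}\to\CP^{k-1}$ attach the top
cell of $\CP^k$. Multiplying $k$ linear forms in two variables gives a
map $(S^2)^k\to\CP^k$ of degree $k!$. The top cell of a product of
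spheres splits off after one suspension, so we obtain a map
$S^{2k+1}\to\Sigma\CP^k$ of degree $k!$ on the top cell. In the exact
sequence
\[
\pi_{2k+1}(\Sigma\CP^k)\longrightarrow
\pi_{2k+1}(\Sigma\CP^k,\Sigma\CP^{k-1})\cong\Z
\longrightarrow\pi_{2k}(\Sigma\CP^{k-1})
\]
the first arrow thus has $k!$ in its image, while the second sends a
generator to $\Sigma\alpha_k$. Hence $k!\,\Sigma\alpha_k=0$.

The obstruction to extending $f\colon\Sigma^{n-2}\CP^{k-1}\to X$ over
the next cell is $f_*(\Sigma^{n-2}\alpha_k)\in\pi_{n+2k-3}X$. It is
killed by $k!$, so it vanishes.
\end{proof}

We use a single property of the Evens norm \cite{Ev,FM}. If
$\widetilde K\to K$ is a regular covering with finite group $\pi$, and
$\chi\in H^*(\widetilde K)$ has even degree, then
$\prod_{g\in\pi}g^*\chi$ is the pull-back of a class $\nu\in H^*(K)$.

\begin{Lem}\label{norm}
Let $Z$ be the homotopy limit of a tower $Z_\bullet$. Suppose that every
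element of $\pi_2Z$ extends to a map $f\colon\CP^\infty\to Z$ for which
$f^*\colon H^*(Z_\bullet)\to\F_p[t]$ is zero in positive degrees. Then
$\pi_2Z=0$.
\end{Lem}

\begin{proof}
Let $f$ be such an extension of $x\in\pi_2Z$. We claim that each image
$x_s\in\pi_2Z_s$ of $x$ is divisible by $p$. Put $K=Z_s$ and
$\pi=\pi_1K$, and let $\widetilde K$ be the universal cover. Suppose
that the class $\bar x$ of $x_s$ in $\pi_2K/p=H_2(\widetilde K;\F_p)$ is
non-zero. The augmentation ideal $\mathfrak a$ of $\F_p[\pi]$ is
nilpotent, so $\bar x\notin\mathfrak a\bar x$. Choose
$\chi\in H^2(\widetilde K)$ vanishing on $\mathfrak a\bar x$ and with
$\chi(\bar x)=1$. Then $\chi(g\bar x)=1$ for all $g\in\pi$, so the lift
$\CP^\infty\to\widetilde K$ of $f$ pulls every $g^*\chi$ back to $t$.
The norm $\nu$ of $\chi$ therefore satisfies $f^*\nu=t^{|\pi|}\neq0$, a
contradiction.

The sets $\{y\in\pi_2Z_s: py=x_s\}$ are thus finite and non-empty, so
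their inverse limit is non-empty. Hence $\pi_2Z=p\,\pi_2Z$, and an
abelian pro-$p$ group with this property is zero.
\end{proof}

\begin{Thm}\label{trichotomy}
Let $Y$ be a connected space such that $H^*(Y)$ is of finite type and
$QH^*(Y)$ is locally finite. Then $X=Y^\wedge_p$ falls into one of three
cases:
\begin{itemize}
\item[(1)] $X$ is aspherical;
\item[(2)] $X\langle 1\rangle$ is a product of copies of
$K(\Z^\wedge_p,2)$;
\item[(3)] $\pi_nX$ has $p$-torsion for infinitely many even and
infinitely many odd $n$, and infinitely many $k$-invariants of
$\Omega X$ are non-zero.
\end{itemize}
\end{Thm}

\begin{proof}
Let $n\geq3$. By \eqref{BK} and Proposition~\ref{loops}, the classes of
positive even degree in $H^*(\Omega_0^{n-2}X_\bullet)$ are nilpotent.
Every map of graded algebras from it to $\F_p[t]$ is therefore zero in
positive degrees. Lemma~\ref{norm}, applied to this tower, gives by
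adjunction:
\begin{itemize}
\item[$(*)$] if $n\geq3$ and every element of $\pi_nX$ extends over
$\Sigma^{n-2}\CP^\infty$, then $\pi_nX=0$.
\end{itemize}

Assume first that $\pi_nX\neq0$ for some $n\geq3$. By $(*)$ and
Lemma~\ref{extend} there is $n'>n$, of the opposite parity, such that
$\pi_{n'}X$ has torsion. This is $p$-torsion, as the group is pro-$p$.
Repeating the argument with $n'$ in place of $n$, and so on, gives the
first half of (3).

Suppose that almost all $k$-invariants of $W=\Omega_0X$ vanish. Its
Postnikov sections then split as $P_jW\simeq P_{j-1}W\times K(\pi_jW,j)$
for all large $j$. For such $j$, the inclusion of the second factor
lifts to a map $K(\pi_jW,j)\to W$ inducing the identity on $\pi_j$. Any
map $S^j\to K(\pi_jW,j)$ extends over $\Sigma^{j-2}\CP^\infty$, since
the obstructions lie in higher homotopy groups. By adjunction and $(*)$
we get $\pi_{j+1}X=0$ for all large $j$, a contradiction. So (3) holds.

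Assume now that $\pi_nX=0$ for all $n\geq3$. With $A=\pi_2X$ we have
$X\langle1\rangle=K(A,2)$ and $\Omega_0X=K(A,1)$. Suppose that $a\in A$
has order $p$. Choose $s$ and a character of
$\pi_2X_s=\pi_1\Omega_0X_s$ which is non-trivial on the image of $a$,
and let $u\in H^2(\Omega_0X_s)$ be its first Chern class mod $p$. The
map $B\Z/p\to\Omega_0X$ given by $a$ pulls $u$ back to a generator of
$H^2(B\Z/p)$, which is not nilpotent. This contradicts the local
finiteness of $H^*(\Omega_0X_\bullet)$. So $A$ is torsion-free. Its
Pontryagin dual is then a divisible $p$-torsion group, that is, a sum of
copies of $\Z/p^\infty$. Hence $A$ is a product of copies of
$\Z^\wedge_p$, and (1) or (2) holds.
\end{proof}

\section{The rank of the second homotopy group}

This section concerns only the number of factors in case (2), and is not
used in the next one. For a finite fundamental group the argument below
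reduces to a standard induction, as in \cite[Section~1]{ACFJS}.

\begin{Prop}\label{rank}
In case {\rm(2)} of Theorem~\ref{trichotomy}, the product is finite if
$H^2(X\langle1\rangle)$ is finite, or if $\pi_1X$ is $p$-adic analytic,
for instance finite.
\end{Prop}

\begin{proof}
Let $M$ be the group of continuous homomorphisms $\pi_2X\to\F_p$. Its
dimension is the number of factors. It embeds in
$H^2(X\langle1\rangle)$, which proves the first assertion.

Let $G=\pi_1X$. For $n\geq3$ the finite groups $\pi_nX_s$ have limit
zero, so they form a pro-trivial system. Also
$\varinjlim_rH^*(K(\Z/p^r,2))=\F_p[t]$. The tower of universal covers of
the $X_s$ therefore has as cohomology the symmetric algebra on $M$,
placed in degree $2$. The Cartan--Leray spectral sequences of these
covers have as direct limit a spectral sequence
\[
E_2^{i,2j}=H^i_{\mathrm{cont}}(G;S^jM)\Longrightarrow H^{i+2j}(Y).
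\]

Suppose that $G$ is analytic of dimension $d$, and let $\m$ be the
augmentation ideal of $\Lambda=\F_p[[G]]$. Then $\Lambda$ is noetherian
and $\dim\Lambda/\m^k=O(k^d)$, by \cite[Section~7.4]{DDMS} applied to a
uniform open subgroup. If $D$ is a discrete $\Lambda$-module with $D^G$
finite, its dual is finitely generated by Nakayama's lemma. All the
groups $H^i_{\mathrm{cont}}(G;D)$ are then finite, and the submodule
$D[k]$ annihilated by $\m^k$ has dimension $O(k^d)$.

This applies to every $D=S^jM$. Indeed, by induction on $j$, the rows
below row $2j$ consist of finite groups. Since $E_\infty^{0,2j}$ is
finite, so is $E_2^{0,2j}=(S^jM)^G$.

The finite modules $M[k]$ exhaust $M$, and their sequence is constant as
soon as two consecutive terms agree. If $M$ were infinite we would thus
have $\dim M[k]\geq k$. Now $M[k]$ has a filtration of length $k$ with
trivial action on the quotients, so $S^j(M[k])$ has one of length at
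most $jk$. This gives
\[
k^j/j!\ \leq\ \dim S^j(M[k])\ \leq\ \dim\,(S^jM)[jk]\ =\ O(k^d),
\]
which is false for $j=d+1$.
\end{proof}

\section{Completed classifying spaces}

To pass from three cases to two, we apply Lemma~\ref{norm} once more,
this time to the completed space itself.

\begin{Thm}\label{dichotomy}
Let $Y$ be the classifying space of
\begin{itemize}
\item[(1)] a finite group,
\item[(2)] a $p$-local finite group,
\item[(3)] a finitely generated virtually nilpotent group, or
\item[(4)] a group of finite virtual mod $p$ cohomology.
\end{itemize}
Unless $Y^\wedge_p$ is aspherical, infinitely many of its homotopy
groups have $p$-torsion and infinitely many $k$-invariants of
$\Omega(Y^\wedge_p)$ are non-zero.
\end{Thm}

\begin{proof}
Put $X=Y^\wedge_p$. Examples~\ref{groups} and~\ref{plocal} show that
Theorem~\ref{trichotomy} applies. So we may assume that $\pi_nX=0$ for
$n\geq3$, and must prove that $\pi_2X=0$.

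There are integers $e\geq1$ and $i_0$ such that
\begin{equation}\label{exponent}
e\cdot H^i(Y;\Z/p^r)=0\qquad\text{for all }i\geq i_0\text{ and }r\geq1.
\end{equation}
For a group satisfying (V), choose $i_0$ with $H^i(N)=0$ for
$i\geq i_0$. Then $H^i(N;\Z/p^r)=0$ in the same range, by induction on
$r$, and the transfer gives \eqref{exponent} with $e=[G:N]$. For a
$p$-local finite group, $Y$ is a stable retract of $BS$, and we take
$e=|S|$ and $i_0=1$.

As the higher homotopy groups vanish, every element of $\pi_2X$ extends
to a map $f\colon\CP^\infty\to X$. By the five lemma, \eqref{BK} also
holds with coefficients in $\Z/p^r$. So $f$ induces ring homomorphisms
$f^*\colon H^*(Y;\Z/p^r)\to(\Z/p^r)[t]$, compatible with reduction of
coefficients. By Lemma~\ref{norm} it is enough to show that $f^*u=0$ for
each $u\in H^*(Y)$ of positive even degree.

We use a familiar lifting argument, compare \cite[Section~2]{ACFJS}. The
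Bockstein $\delta$ of the sequence $\Z/p\to\Z/p^{r+1}\to\Z/p^r$ is a
derivation. For $v\in H^*(Y;\Z/p^r)$ of even degree we thus have
$\delta(v^p)=p\,v^{p-1}\delta v=0$, and $v^p$ lifts to a class mod
$p^{r+1}$. By induction, $u^{p^{r-1}}$ is the reduction of some
$v_r\in H^*(Y;\Z/p^r)$. Take $r$ so large that $p^r>e$ and $v_r$ has
degree at least $i_0$. By \eqref{exponent}, the element $f^*v_r$ of a
cyclic group of order $p^r$ is killed by $e$, so it is divisible by $p$.
Hence $(f^*u)^{p^{r-1}}=0$ in $\F_p[t]$, and $f^*u=0$.
\end{proof}

The proof works for every space that satisfies \eqref{exponent} and the
hypotheses of Theorem~\ref{trichotomy}. Condition \eqref{exponent} is
what fails for $B\Z/p^\infty$, whose completion $K(\Z^\wedge_p,2)$ is
the counterexample noted in \cite{CCS}.

\end{document}
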